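\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\BB}{\mathfrak{B}}
\newcommand{\qs}{\mathbf{q}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mJ}{\mathbb{J}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lmod}[1]{#1\text{-}\mathsf{mod}}
\newcommand{\uq}{\mathrm{u}_q(\mathfrak{sl}_{r,\mJ})}
\newcommand{\ide}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repborel}{Theorem \ref{thm:borel}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

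\title[Ribbon structures for quantum groups of type Super A]{Ribbon structures and modularity for finite-dimensional quantum groups of type Super A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M15, 18M20, 17B37; Secondary 16T05}
\keywords{braided Drinfeld double, modular tensor category, Nichols algebra, ribbon element, super-type quantum group}

\begin{document}

\begin{abstract}
Laugwitz and Sanmarco attached finite-dimensional quantum groups to Nichols algebras of type Super A at a root of unity of even order $N$. Their main theorem states that the category of modules is ribbon if and only if it is modular, if and only if the rank is even and all simple roots are odd. We show that these equivalences are false, and give a short proof of the correct classification. Each of these quantum groups has exactly one ribbon structure, and its category of modules is modular if and only if an explicit superdimension is coprime to $N$. This recovers all the valid implications of the original theorem, as well as its uniqueness statement.
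\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A modular category is a finite ribbon category with non-degenerate braiding. Such a category gives rise to invariants of $3$-manifolds and to projective representations of mapping class groups, even when it is not semisimple \cite{KL}. Small quantum groups are a basic source of examples \cite{LO}, and more examples come from braided Drinfeld doubles, or double bosonizations \cite{Maj}, of Nichols algebras of diagonal type \cite{LW}.

Laugwitz and Sanmarco \cite{LS} studied these doubles in type Super A. Their route to ribbon structures passes through the ordinary Drinfeld double of a bosonization. They compute distinguished grouplike elements by counting roots, apply the criterion of Kauffman--Radford \cite{KR} case by case, and return to the braided double through a Deligne product decomposition. In this paper we work in the braided double itself. There, the only possible obstruction to a ribbon structure is a central grouplike element, and the defining relations force every such element to be $1$. This makes the proof much shorter, and it also shows that the statement has to be corrected.

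\subsection{Statement of results}

Let $q$ be a root of unity of order $N=2n>2$, let $r\geq 2$, and let $\mJ$ be a non-empty subset of $\mI=\{1,\dots,r\}$, indexing the odd simple roots. These data determine a quasitriangular Hopf algebra $\uq$, recalled in Section~\ref{sec:doubles}. Put $\cC=\lmod{\uq}$. The main theorem of \cite{LS} (Theorem~5.8 there) asserts that the conditions
\begin{enumerate}
\item[(i)] $\cC$ is ribbon,
\item[(ii)] $\cC$ is modular,
\item[(iii)] $r$ is even and $\mJ=\mI$,
\end{enumerate}
are equivalent, and that they imply uniqueness of the ribbon structure.

\emph{This equivalence is false, so we cannot prove the theorem as stated.} Instead, we determine for all $(q,r,\mJ)$ which of the conditions hold. Define
\begin{equation}\label{eq:signs}
\sigma_k=(-1)^{|\{j\in\mJ\,\mid\, j\geq k\}|}\quad (1\leq k\leq r+1),\qquad d=\sigma_1+\dots+\sigma_{r+1}.
\end{equation}
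The signs $\sigma_k$ are the parities of a basis of the vector representation of the associated special linear Lie superalgebra, so that $d$ is its superdimension.

\begin{repmain}
For all $q$, $r$ and $\mJ$ as above:
\begin{enumerate}
\item[(a)] $\cC$ has exactly one ribbon structure.
\item[(b)] $\cC$ is modular if and only if $\gcd(d,N)=1$.
\end{enumerate}
\end{repmain}

Under (iii) we have $d=1$. Hence the implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) and the uniqueness statement of \cite{LS} follow. The other implications fail. For example, $r=2$ and $\mJ=\{1\}$ give a modular category for every $q$, while every odd $r$ gives ribbon categories that are not modular.

Condition (iii) does characterize a property of the bosonization $H$ of the Nichols algebra. Part (a) of the next theorem is \cite[Proposition~4.11, Theorem~4.12]{LS}, for which we give a short proof. Part (b) corrects \cite[Theorem~4.16]{LS}. Neither is used for Theorem~\ref{thm:main}.

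\begin{repborel}
\leavevmode
\begin{enumerate}
\item[(a)] $H$ is unimodular if and only if $\lmod{H}$ has a spherical structure, if and only if $r$ is even and $\mJ=\mI$. The spherical structure is then unique.
\item[(b)] The center $\cZ(\lmod{H})$ has $2^r$ ribbon structures if $r$ is even, and none if $r$ is odd.
\end{enumerate}
\end{repborel}

Several of the ingredients are known. Lemma~\ref{lem:ribbon} is a consequence of the description of ribbon elements by grouplike elements, due to Drinfeld and to Kauffman--Radford, see \cite{Dri,KR} and \cite[Theorem~12.3.6]{Rad}. The triviality of central grouplike elements is used after \cite[Theorem~5.8]{LS} as a second argument for \emph{uniqueness} when $\mJ=\mI$. Our observation is that it also gives \emph{existence}, for every $\mJ$. Proposition~\ref{prop:nondeg} is a special case of a theorem of Shimizu on Yetter--Drinfeld categories \cite[Section~6]{Shi}. We prove it directly by computing the monodromy matrix, as Lentner--Ohrmann do for small quantum groups \cite[Section~5.1]{LO}. Finally, the condition $\gcd(d,N)=1$ appears in determinant form in \cite[Propositions~4.1 and~4.4]{LS}, as the criterion for non-degeneracy of the pointed base category. To our knowledge, the corrections have not appeared before.

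\subsection{Summary}

Section~\ref{sec:background} fixes terminology and gives a criterion for the existence of a unique ribbon element. Section~\ref{sec:doubles} recalls the quantum groups. In Section~\ref{sec:general} we settle ribbon structures and non-degeneracy for doubles of arbitrary diagonal type over $(\mZ/N\mZ)^r$. Section~\ref{sec:superA} specializes to type Super A, treats the bosonization, and locates the two steps of \cite{LS} that fail. Numbered references to \cite{LS} are to the version dated February 3, 2026.

\section{Ribbon and modular categories}\label{sec:background}

The base field $\Bbbk$ is algebraically closed of characteristic zero, and modules are finite-dimensional. Let $(U,R)$ be a finite-dimensional quasitriangular Hopf algebra, and let $M=R_{21}R$ be its monodromy matrix.

\subsection{Ribbon elements}

A \emph{ribbon element} is an invertible central element $v\in U$ with
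\[
\Delta(v)=M^{-1}(v\otimes v),\qquad \varepsilon(v)=1,\qquad S(v)=v.
\]
Ribbon structures on $\lmod{U}$ correspond bijectively to ribbon elements, the twist being the action of $v^{-1}$ \cite[Section~8.11]{EGNO}. We use the following standard facts \cite{Dri}, \cite[Section~10.1]{Mon}. The Drinfeld element $u=S(R^{(2)})R^{(1)}$ is invertible, the element $g=uS(u)^{-1}$ is grouplike, and for all $h\in U$,
\begin{equation}\label{eq:drinfeld}
\Delta(u)=M^{-1}(u\otimes u),\qquad \varepsilon(u)=1,\qquad S^2(h)=uhu^{-1},\qquad S^4(h)=ghg^{-1}.
\end{equation}

\begin{lemma}\label{lem:ribbon}
Assume that $S^2$ is conjugation by a grouplike element $\nu$, and that $1$ is the only central grouplike element of $U$. Then $u\nu^{-1}$ is a ribbon element, and it is the only one.
\end{lemma}

\begin{proof}
Both $g$ and $\nu^2$ implement $S^4$. Hence the grouplike element $\nu^{-2}g$ is central, and so $g=\nu^2$. Both $u$ and $\nu$ implement $S^2$, so $v=u\nu^{-1}$ is central. In particular, $u$ commutes with $\nu$. By \eqref{eq:drinfeld} we have $\Delta(v)=M^{-1}(v\otimes v)$ and $\varepsilon(v)=1$. Moreover,
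\[
S(v)=\nu S(u)=\nu g^{-1}u=\nu^{-1}u=v.
\]
The quotient of two ribbon elements is central and grouplike, hence equal to $1$.
\end{proof}

\subsection{Modularity}

A $U$-module $V$ is \emph{transparent} if $M$ acts as the identity on $V\otimes W$ for every module $W$. The category $\lmod{U}$ is \emph{non-degenerate} if $U$ acts through $\varepsilon$ on every transparent module, that is, if its M\"uger center is trivial. It is \emph{modular} if it is non-degenerate and ribbon. These are the definitions used in \cite{LS}.

\section{Braided Drinfeld doubles of Nichols algebras}\label{sec:doubles}

\subsection{Doubles of diagonal type}\label{sec:diagonal}

Let $\Lambda=(\mZ/N\mZ)^r$, with basis $\alpha_1,\dots,\alpha_r$. Let $\qs=(q_{ij})$ be an $r\times r$ matrix of $N$-th roots of unity whose Nichols algebra $\BB_\qs$ is finite-dimensional. We also write $\qs$ for the bicharacter of $\Lambda$ with $\qs(\alpha_i,\alpha_j)=q_{ij}$, and we put
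\[
b(\lambda,\mu)=\qs(\lambda,\mu)\,\qs(\mu,\lambda).
\]
Let $K$ be the Hopf algebra of functions on $\Lambda$, with its basis of orthogonal idempotents $\delta_\lambda$. The grouplike elements of $K$ are the characters of $\Lambda$. We need the characters given by
\[
\kappa_i(\alpha_j)=q^{\delta_{ij}},\qquad \gamma_\lambda=\qs(\lambda,-),\qquad \ov\gamma_\lambda=\qs(-,\lambda),\qquad \nu(\alpha_i)=q_{ii}^{-1},
\]
and we abbreviate $\gamma_i=\gamma_{\alpha_i}$ and $\ov\gamma_i=\ov\gamma_{\alpha_i}$.

The \emph{braided Drinfeld double} $U_\qs$ is generated by the Hopf subalgebra $K$, the generators $x_i$ of $\BB_\qs$, and the generators $y_i$ of the dual Nichols algebra $\BB_\qs^*$. Besides the relations of these three algebras, one imposes
\begin{equation}\label{eq:relations}
\delta_\lambda x_i=x_i\delta_{\lambda-\alpha_i},\qquad
\delta_\lambda y_i=y_i\delta_{\lambda+\alpha_i},\qquad
y_ix_j-q_{ji}x_jy_i=\delta_{ij}(1-\ov\gamma_i\gamma_i).
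\end{equation}
The coproduct satisfies
\begin{equation}\label{eq:coproduct}
\Delta(x_i)=x_i\otimes1+\gamma_i\otimes x_i,\qquad \Delta(y_i)=y_i\otimes 1+\ov\gamma_i\otimes y_i.
\end{equation}
By \eqref{eq:relations}, every character $\chi\in K$ satisfies
\begin{equation}\label{eq:conj}
\chi x_i\chi^{-1}=\chi(\alpha_i)x_i,\qquad \chi y_i\chi^{-1}=\chi(\alpha_i)^{-1}y_i.
\end{equation}

The construction of the double provides a triangular decomposition and an $R$-matrix, see \cite{Maj,Lau} and \cite[Section~5]{LW}, or \cite[Section~3.2]{LS} for the present conventions. Precisely, the multiplication map $\BB_\qs\otimes K\otimes\BB_\qs^*\to U_\qs$ is bijective, and
\begin{equation}\label{eq:R}
R=\sum_{a,\lambda}\delta_\lambda y^a\otimes x^a\gamma_\lambda=\sum_{a,\lambda,\mu}\qs(\lambda,\mu)\,\delta_\lambda y^a\otimes x^a\delta_\mu .
\end{equation}
Here $\{x^a\}$ and $\{y^a\}$ are dual $\mZ^r$-homogeneous bases of $\BB_\qs$ and $\BB_\qs^*$, each containing $1$. We write $\beta_a\in\Lambda$ for the degree of $x^a$, so that $y^a$ has degree $-\beta_a$. The multiplication map $\BB_\qs^*\otimes K\otimes\BB_\qs\to U_\qs$ is surjective by \eqref{eq:relations}, hence also bijective.

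\subsection{Type Super A}

Write $\widetilde q_{ij}=q_{ij}q_{ji}$. The diagram of type Super A attached to $(q,r,\mJ)$ is defined by $q_{rr}^2\widetilde q_{r-1,r}=q$ and
\[
q_{ii}=-1,\quad \widetilde q_{i-1,i}=\widetilde q_{i,i+1}^{\,-1}\quad(i\in\mJ),\qquad\qquad
\widetilde q_{i-1,i}=q_{ii}^{-1}=\widetilde q_{i,i+1}\quad (i\notin\mJ),
\]
where terms with an index outside $\mI$ are omitted. As in \cite{LS}, we take $q_{ij}=1$ for $j\neq i,i+1$. The signs \eqref{eq:signs} satisfy $\sigma_{r+1}=1$, and $\sigma_i=-\sigma_{i+1}$ exactly when $i\in\mJ$. Solving the equations above from $i=r$ downwards therefore gives
\begin{equation}\label{eq:superA}
q_{ii}=\begin{cases}-1,& i\in\mJ,\\ q^{\sigma_i},& i\notin\mJ,\end{cases}\qquad\qquad q_{i,i+1}=q^{-\sigma_{i+1}}.
\end{equation}
In both cases $q_{ii}^2=q^{\sigma_i+\sigma_{i+1}}$. The Nichols algebra of this matrix is finite-dimensional \cite[Section~5.1]{AA}, and the quantum group $\uq$ of \cite[Definition~5.1]{LS} is the double $U_\qs$.

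\section{Ribbon structures and non-degeneracy}\label{sec:general}

In this section, $\qs$ is any matrix as in Section~\ref{sec:diagonal}, and $U=U_\qs$.

\subsection{Existence and uniqueness of the ribbon structure}

\begin{proposition}\label{prop:ribbon}
The Hopf algebra $U$ has exactly one ribbon element, namely $u\nu^{-1}$.
\end{proposition}

\begin{proof}
We check the two hypotheses of Lemma~\ref{lem:ribbon}. From \eqref{eq:coproduct} we get $S(x_i)=-\gamma_i^{-1}x_i$ and $S(y_i)=-\ov\gamma_i^{-1}y_i$. Hence
\[
S^2(x_i)=\gamma_i^{-1}x_i\gamma_i=q_{ii}^{-1}x_i,\qquad S^2(y_i)=\ov\gamma_i^{-1}y_i\ov\gamma_i=q_{ii}y_i .
\]
As $S^2$ is the identity on $K$, it is conjugation by $\nu$, by \eqref{eq:conj}.

Let $F_m$ be the span of all products of elements of $K$ and at most $m$ factors $x_i$ or $y_i$. For $m\geq1$, \eqref{eq:coproduct} gives
\[
\Delta(F_m)\subseteq\sum_{k=0}^m F_k\otimes F_{m-k}\subseteq F_{m-1}\otimes U+U\otimes F_{m-1}.
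\]
If $z\in F_m$ is grouplike, then $z\otimes z$ vanishes in $(U/F_{m-1})^{\otimes 2}$, so $z\in F_{m-1}$. Thus every grouplike element $z$ lies in $F_0=K$ and is a character of $\Lambda$. If $z$ is central, then $z(\alpha_i)=1$ for all $i$ by \eqref{eq:conj}, so $z=1$.
\end{proof}

This proof does not use the formula \eqref{eq:R}. The conclusion therefore holds for every $R$-matrix of $U$, and is independent of any convention for the braiding.

\subsection{Non-degeneracy of the braiding}

\begin{proposition}\label{prop:nondeg}
The category $\lmod{U}$ is non-degenerate if and only if the pairing $b$ is non-degenerate.
\end{proposition}

\begin{proof}
Moving the idempotents in \eqref{eq:R} by means of \eqref{eq:relations} gives
\[
R_{21}=\sum_{c,\lambda,\mu}\qs(\mu-\beta_c,\lambda)\,x^c\delta_\lambda\otimes y^c\delta_\mu,\qquad
R=\sum_{a,\lambda,\mu}\qs(\lambda,\mu-\beta_a)\,\delta_\lambda y^a\otimes\delta_\mu x^a .
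\]
Since the idempotents are orthogonal, the product is
\begin{equation}\label{eq:M}
M=\sum_{a,c,\lambda,\mu}\frac{b(\lambda,\mu)}{\qs(\beta_c,\lambda)\,\qs(\lambda,\beta_a)}\;x^c\delta_\lambda y^a\otimes y^c\delta_\mu x^a .
\end{equation}
Both $\{x^c\delta_\lambda y^a\}$ and $\{y^c\delta_\mu x^a\}$ are bases of $U$. In these bases, the coefficient matrix of $M$ is block diagonal, with one block for each pair $(a,c)$. Each block is the matrix $(b(\lambda,\mu))_{\lambda,\mu}$ with its rows multiplied by non-zero scalars.

Suppose that $b$ is non-degenerate. The characters $b(\lambda,-)$ are then distinct, hence linearly independent, so all blocks are invertible. Thus any $h\in U$ equals $(\ide\otimes f)(M)$ for some $f\in U^*$, and $\varepsilon(h)=f(1)$ because $(\varepsilon\otimes\ide)(M)=1$. If $V$ is transparent and $w\in V$, then $M(w\otimes 1)=w\otimes 1$ in $V\otimes U$. Applying $\ide\otimes f$ gives $hw=\varepsilon(h)w$.

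Conversely, let $\lambda\neq0$ lie in the radical of $b$. Then $(\ov\gamma_i\gamma_i)(\lambda)=b(\alpha_i,\lambda)=1$ for all $i$. By \eqref{eq:relations}, there is a non-trivial one-dimensional module $\Bbbk_\lambda$ on which $K$ acts by evaluation at $\lambda$, and all $x_i$, $y_i$ act by zero. By \eqref{eq:M}, $M$ acts on $\Bbbk_\lambda\otimes W$ as $1\otimes\sum_\mu b(\lambda,\mu)\delta_\mu=1\otimes1$. So $\Bbbk_\lambda$ is transparent.
\end{proof}

\section{Modular categories of type Super A}\label{sec:superA}

From now on, $\qs$ is the matrix \eqref{eq:superA}, and $\cC=\lmod{\uq}$.

\subsection{The classification}

We identify $\Lambda$ with the vectors in $(\mZ/N\mZ)^{r+1}$ of coordinate sum zero, through $\alpha_i=e_i-e_{i+1}$. Then
\begin{equation}\label{eq:b}
b(\lambda,\mu)=q^{\sum_k\sigma_k\lambda_k\mu_k}.
\end{equation}
Indeed, by \eqref{eq:superA}, both sides take the value $q^{\sigma_i+\sigma_{i+1}}$ on $(\alpha_i,\alpha_i)$, the value $q^{-\sigma_{i+1}}$ on $(\alpha_i,\alpha_{i+1})$, and the value $1$ on $(\alpha_i,\alpha_j)$ for $|i-j|\geq2$.

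\begin{theorem}\label{thm:main}
Let $q$ have order $N=2n>2$, let $r\geq2$ and $\varnothing\neq\mJ\subseteq\mI$, and let $d$ be as in \eqref{eq:signs}.
\begin{enumerate}
\item[(a)] $\cC$ has exactly one ribbon structure. Its twist is the action of $\nu u^{-1}$, where
\[
\nu=\prod_{i\in\mJ}\kappa_i^{\,n}\prod_{i\notin\mJ}\kappa_i^{-\sigma_i}.
\]
\item[(b)] $\cC$ is modular if and only if $\gcd(d,N)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{prop:ribbon} combined with \eqref{eq:superA}. By (a) and Proposition~\ref{prop:nondeg}, $\cC$ is modular exactly when $b$ has trivial radical. By \eqref{eq:b}, an element $\lambda\in\Lambda$ is in the radical if and only if $\sigma_i\lambda_i=\sigma_{i+1}\lambda_{i+1}$ for all $i\in\mI$. This says that $\lambda=c\,(\sigma_1,\dots,\sigma_{r+1})$ for some $c\in\mZ/N\mZ$. Such a vector belongs to $\Lambda$ if and only if $cd=0$. Hence the radical has order $\gcd(d,N)$.
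\end{proof}

\begin{corollary}\label{cor:valid}
If $r$ is even and $\mJ=\mI$, then $\cC$ is modular, and its unique ribbon structure is given by $\nu=\kappa_1^n\cdots\kappa_r^n$. If $r$ is odd, then $\cC$ is ribbon but not modular.
\end{corollary}

\begin{proof}
In the first case the signs alternate and $\sigma_1=\sigma_{r+1}=1$, so $d=1$. In the second case $d$ is a sum of an even number of signs, so both $d$ and $N$ are even.
\end{proof}

The second statement refutes the implications (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) of the introduction. The next example refutes (ii)$\Rightarrow$(iii), for every $q$ and in every even rank.

\begin{example}\label{ex:counter}
Let $r=2m$ and $\mJ=\{m\}$, which is the distinguished diagram of $\mathfrak{sl}(m|m+1)$. The first $m$ signs are $-1$ and the other $m+1$ are $1$. Thus $d=1$ and $\cC$ is modular, although $\mJ\neq\mI$. For $r=2$ we have
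\[
\qs=\begin{pmatrix}-1&q^{-1}\\ 1&q\end{pmatrix},\qquad \nu=\kappa_1^n\kappa_2^{-1}.
\]
\end{example}

\subsection{Spherical structures for the bosonization and ribbon structures for its center}

Let $H=\BB_\qs\rtimes K$ be the Hopf subalgebra generated by $K$ and the $x_i$. Its grouplike elements are the characters of $\Lambda$. Its algebra maps to $\Bbbk$ are the maps $\ev_\mu$, for $\mu\in\Lambda$, which kill the $x_i$ and evaluate $K$ at $\mu$. In this subsection only, we use four more published results.
\begin{enumerate}
\item[(1)] $\BB_\qs$ has a PBW basis with one generator of degree $e_i-e_j$ for each $1\leq i<j\leq r+1$. This generator has height $N$ if $\sigma_i=\sigma_j$, and height $2$ otherwise \cite[Section~5.1]{AA}.
\item[(2)] If $\ell\in\Lambda$ is the degree of the top component of $\BB_\qs$, then the distinguished grouplike elements of $H$ and $H^*$ are $g_H=\gamma_\ell$ and $\alpha_H=\ev_{-\ell}$ \cite{Bur}, \cite[Lemma~5.14]{LW}. In particular, $H$ is unimodular if and only if $\ell=0$.
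\item[(3)] Spherical structures on $\lmod{H}$, in the sense of \cite{DSS}, exist only if $H$ is unimodular. In that case they correspond to the grouplike elements $p\in H$ that implement $S^2$ and satisfy $p^2=g_H$ \cite[Proposition~3.12]{LW}.
\item[(4)] Ribbon structures on $\cZ(\lmod{H})$ correspond to the pairs of grouplike elements $\zeta\in H^*$, $p\in H$ with $\zeta^2=\alpha_H$, $p^2=g_H$ and $S^2(h)=\zeta^{-1}(h_{(1)})\,ph_{(2)}p^{-1}\,\zeta(h_{(3)})$ for all $h\in H$ \cite[Theorem~3]{KR}.
\end{enumerate}

\begin{theorem}\label{thm:borel}
\leavevmode
\begin{enumerate}
\item[(a)] $H$ is unimodular if and only if $\lmod{H}$ has a spherical structure, if and only if $r$ is even and $\mJ=\mI$. The spherical structure is then unique, and is given by $\nu$.
\item[(b)] The center $\cZ(\lmod{H})$ has $2^r$ ribbon structures if $r$ is even, and none if $r$ is odd.
\end{enumerate}
\end{theorem}

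\begin{proof}
In (1), the height minus one is congruent to $-\sigma_i\sigma_j$ modulo $N$. Hence
\[
\ell=-\sum_{i<j}\sigma_i\sigma_j(e_i-e_j)=\sum_{k}\sigma_kt_k\,e_k,\qquad\text{where}\quad t_k=\sum_{j<k}\sigma_j-\sum_{j>k}\sigma_j .
\]
Note that $t_k\equiv r \pmod 2$ and $t_{k+1}-t_k=\sigma_k+\sigma_{k+1}$. By \eqref{eq:b},
\begin{equation}\label{eq:rho}
b(\ell,\alpha_k)=q^{t_k-t_{k+1}}=q_{kk}^{-2}\quad(k\in\mI),\qquad\text{that is,}\qquad \gamma_\ell\ov\gamma_\ell=\nu^2 .
\end{equation}

(a) Suppose that $\ell=0$, so that $N$ divides every $t_k$. Then $r$ is even. Also $N$ divides $\sigma_k+\sigma_{k+1}\in\{0,\pm2\}$, and $N>2$ forces $\mJ=\mI$. Conversely, if $\mJ=\mI$ and $r$ is even, then all $t_k$ are equal to $t_1=0$. Finally, $\nu$ is the only grouplike element implementing $S^2$, by \eqref{eq:conj}. When $\ell=0$, it satisfies $\nu^2=1=g_H$ by \eqref{eq:rho}. Now apply (2) and (3).

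(b) Write $\zeta=\ev_\mu$. The last condition in (4) is an equality of algebra automorphisms, which agree on $K$. On $x_i$ it reads $q_{ii}^{-1}=\qs(\alpha_i,\mu)^{-1}p(\alpha_i)$, so it is equivalent to $p=\nu\ov\gamma_\mu$. The condition $\zeta^2=\alpha_H$ says that $2\mu=-\ell$. Given these two, the remaining condition is automatic, since $p^2=\nu^2\ov\gamma_\ell^{-1}=\gamma_\ell$ by \eqref{eq:rho}. Thus ribbon structures correspond to the solutions $\mu\in\Lambda$ of $2\mu=-\ell$. As $\Lambda$ is a direct summand of $(\mZ/N\mZ)^{r+1}$, a solution exists if and only if all $t_k$ are even, that is, if and only if $r$ is even. The solutions then form a coset of the $2$-torsion subgroup of $\Lambda$, which has order $2^r$.
\end{proof}

\subsection{Comparison with the earlier argument}

Two steps in \cite{LS} account for the difference between the statements.

The first is in the proof of \cite[Proposition~4.14]{LS}. Write $q_{ij}=q^{u_{ij}}$, $\mathbf u=(u_{ij})$ and $\mathbf u_\Delta=(u_{ii})_i$. Let $\mathbf i_\ell$ be the coordinate vector of $\ell$ in the basis $(\alpha_i)$, and write $p=\kappa_{\mathbf a}=\prod_i\kappa_i^{a_i}$. The equation $p^2=g_H$ is translated there into $2\mathbf a=\mathbf i_\ell$. However, $g_H=\gamma_\ell=\kappa_{\mathbf u^t\mathbf i_\ell}$, so the correct translation is $2\mathbf a=\mathbf u^t\mathbf i_\ell$. The resulting condition $(\mathbf{Id}+\mathbf u)\mathbf i_\ell=-2\mathbf u_\Delta$ must then be replaced by
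\[
(\mathbf u^t+\mathbf u)\,\mathbf i_\ell=-2\mathbf u_\Delta \pmod N .
\]
This is \eqref{eq:rho}, and it always holds. For instance, if $r=2$ and $\mJ=\{1\}$, then $\ell=2\alpha_1$ and $g_H=\kappa_2^{-2}$, and one checks directly that $(\zeta,p)=(\ev_{-\alpha_1},\kappa_2^{-1})$ satisfies the conditions in (4).

The second is in the proof of \cite[Theorem~5.8]{LS}, which uses the decomposition $\cZ(\lmod{H})\simeq\cA_\qs^{\mathrm{rev}}\boxtimes\cC$ for arbitrary $r$ and $\mJ$. Here $\cA_\qs$ is the category of $\Lambda$-graded vector spaces, braided by $\qs$. This decomposition requires $b$ to be non-degenerate. For odd $r$ it cannot hold, because $\cA_\qs$ and $\cC$ are both ribbon, while $\cZ(\lmod{H})$ is not.

Neither problem arises when $r$ is even and $\mJ=\mI$, since then $\ell=0$ and $b$ is non-degenerate. In particular, the modular categories exhibited in \cite{LS}, and the ribbon structure underlying the link invariants constructed there, are confirmed by Corollary~\ref{cor:valid}.

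\end{document}
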